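\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\wt}{\widetilde}
\newcommand{\oo}{\overline}
\newcommand{\p}{\varphi}
\newcommand{\inv}{^{-1}}

\title{A context-free combable group which is not\\ asynchronously automatic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}\small
2020 Mathematics Subject Classification: 20F10, 20F65, 20E06, 68Q45

\medskip

Keywords: combings, asynchronously automatic groups, context-free languages, HNN extensions, central extensions
\end{center}

\begin{abstract}
We construct a finitely presented group which has an asynchronous combing by a deterministic one-counter language, but none by a rational language. Hence the class of groups with context-free asynchronous combings, introduced by Bridson and Gilman in 1996, is strictly larger than the class of asynchronously automatic groups. The example is a central extension of an asynchronously automatic group, built by means of amalgams and HNN extensions.
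\end{abstract}

\section{Introduction}

A combing of a finitely generated group selects a word for each element, in such a way that the words selected for neighbouring elements describe nearby paths in the Cayley graph. Combings whose words form a rational (that is, regular) language are the subject of the theory of automatic groups \cite{ECH}. The group is \emph{automatic} if the two paths stay close when run at the same speed, and \emph{asynchronously automatic} if they do so after reparametrization. The second class contains the Baumslag--Solitar groups and the amalgams of finitely generated free groups over finitely generated subgroups \cite{BGSS,ECH}. However, it misses the fundamental groups of closed $3$-manifolds modelled on Nil \cite{ECH} or Sol \cite{Bra}.

To accommodate these groups, Bridson and Gilman \cite{BG} allowed larger families of languages. The groups having a rational, a context-free or an indexed asynchronous combing form three classes
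$$\mathcal{C}_{\rm Rat} \subseteq \mathcal{C}_{\rm CF} \subseteq \mathcal{C}_{\rm Ind},$$
the first of which consists of the asynchronously automatic groups. They proved that $\mathcal{C}_{\rm Ind}$ contains the fundamental group of every compact geometrizable $3$-manifold, whereas a virtually nilpotent group lies in $\mathcal{C}_{\rm CF}$ only if it is virtually abelian. So the second inclusion is strict. Whether the first one is strict remained open; see Rees's survey \cite[Section 6]{Ree}. Gilman, Holt and Rees found real-time combings for many nilpotent groups \cite{GHR}, Bridson constructed non-automatic groups with synchronous indexed combings \cite{Bri}, and Thompson's group $F$ was recently shown to lie outside $\mathcal{C}_{\rm Rat}$ \cite{Tho}. To our knowledge, no group outside $\mathcal{C}_{\rm Rat}$ was known to have a context-free combing.

In this paper we prove that the first inclusion is strict. The group $G$ which shows it has an explicit presentation on 17 generators. Its combing has one word per element and is accepted by a deterministic automaton with a single counter. We do not address the corresponding question for synchronous combings.

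Where should the need for a counter come from? We take $G$ to be a central extension of an asynchronously automatic group $Q$ by an infinite cyclic group $\langle z\rangle$. As in the work of Gersten \cite{Ger} and of Neumann and Reeves \cite{NR}, a combing of $Q$ is lifted by inserting letters $z^{\pm1}$ at suitable places. We insert $z$ after each factor $ca^ib^jc$ with $i \geq j$, and $z\inv$ after each inverse of such a factor. The resulting counting function is of the kind considered by Brooks \cite{Bro} and Rolli \cite{Rol}. It is invariant under the substitutions which change $i-j$ into $2(i-j)$ and $2(i-j)+1$, and this makes it compatible with the relations of $G$.

Next, no other combing should be able to ignore this rule. The relations make high powers of $ca^nb^nz$ and of $ca^{n-M}b^n$ very short in $G$, for suitable large $n$ and $M$. A combing path which follows these powers must therefore rise in the $z$ direction at different rates. A finite automaton cannot tell the two words apart.

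The remaining difficulty is that a combing path need not follow these powers at all, since it may take shortcuts. In a biautomatic group one would exclude this by using the rationality of centralizers \cite{GS}. We obtain a substitute for one-sided combings by attaching two copies of the same group to a free abelian group. It turns out that, in at least one of the copies, the combing path must stay near the relevant centralizer.

Section 2 fixes notation and recalls some standard facts. The group $G$ is defined in Section 3 and its one-counter combing is built in Section 4. Sections 5 and 6 show that $G$ has no rational combing: the former controls the shape of the combing paths, and the latter their central coordinate. The main theorem and its consequences are collected in Section 7.

\section{Preliminaries}

For a finite alphabet $A$, we write $\wt{A} = A \cup A\inv$ and denote the empty word by $1$. The length of $w \in \wt{A}^*$ is $|w|$, its prefix of length $i$ is $w^{[i]}$, and its free reduction is $\oo{w}$. Mappings are written on the right, except for numerical functions. An automaton is \emph{trim} if each state lies on a path from the initial state to a terminal one. A \emph{deterministic one-counter language} is a language accepted by a deterministic pushdown automaton having one stack symbol besides the bottom marker; moves reading no input are allowed. Such a language is context-free.

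Let $H$ be a group generated by $A$ and let $\pi:\wt{A}^* \to H$ be the evaluation map. We denote by $\|g\|$ the word length of $g \in H$ and put $d(g,h) = \|g\inv h\|$. The \emph{vertices} of a word $w$ are the elements $w^{[i]}\pi$.

A \emph{$K$-matching} between two words $u$ and $v$ is a sequence of pairs of integers from $(0,0)$ to $(|u|,|v|)$ such that each coordinate increases by $0$ or $1$ at each step, and $d(u^{[i]}\pi, v^{[j]}\pi) \leq K$ for every pair $(i,j)$ in the sequence. If one exists, we write $u \sim_K v$. We have
\begin{equation}\label{trans}
u \sim_{K_1} v \ \mbox{ and }\ v \sim_{K_2} w \quad \Rightarrow \quad u \sim_{K_1+K_2} w.
\end{equation}
Indeed, each index of $v$ is matched with an interval of indices of $u$ and an interval of indices of $w$, and it suffices to run through these pairs of intervals in turn.

A language $L \subseteq \wt{A}^*$ is a \emph{section} if $\pi$ maps it bijectively onto $H$. A section is an \emph{asynchronous combing} if there is a constant $K$ such that $u \sim_K v$ whenever $u,v \in L$ and $d(u\pi,v\pi) \leq 1$. By (\ref{trans}), after enlarging $K$ so that it exceeds the length of the word representing the identity, we get for all $u,v \in L$:
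\begin{equation}\label{comb}
u \sim_{K d(u\pi,v\pi)} v, \qquad \|g\| \leq K(\|u\pi\|+1) \mbox{ for every vertex $g$ of $u$.}
\end{equation}
A section has a \emph{departure function} if, for each $n$, the factors $w$ of its words satisfying $\|w\pi\| \leq n$ have bounded length. Some authors include this in the definition of a combing, so we shall check it for our example.

We use the following description of asynchronously automatic groups, see \cite[Chapter 7]{ECH} and \cite{BG}.

\begin{proposition}\label{async}
A group generated by a finite set $A$ is asynchronously automatic if and only if it has a rational asynchronous combing $L \subseteq \wt{A}^*$.
\end{proposition}

\begin{lemma}\label{unique}
Let $\A$ be a finite trim automaton recognizing a section. If $p \xrightarrow{u} q$ and $p \xrightarrow{v} q$ are paths in $\A$ with $u\pi = v\pi$, then $u = v$. In particular, every rational section has a departure function.
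\end{lemma}

\begin{proof}
Extend both paths to successful ones by the same prefix and suffix. The two labels represent the same element, hence they coincide. It follows that only finitely many labels of paths represent elements of a given ball.
\end{proof}

We also need coset representatives in a free group $F_A$ with bounded cancellation.

\begin{lemma}\label{transversal}
Let $H$ be a finitely generated subgroup of $F_A$. There exist a constant $\kappa$ and a rational set $T$ of reduced words, containing $1$ and exactly one word from each left coset of $H$, with the following property: if $\tau \in T$ and $h$ is a reduced word in $H$, then at most $\kappa$ letters of $h$ cancel in $\tau h$.
\end{lemma}

\begin{proof}
The Schreier graph of $H$ consists of the finite Stallings automaton $\mathcal{S}(H)$, which contains every reduced closed path at the basepoint, and finitely many hanging trees \cite{KM,Sta}. Adding these trees to a spanning tree of $\mathcal{S}(H)$, we get a spanning tree $\Theta$ of the Schreier graph. Let $T$ be the set of labels of the reduced paths in $\Theta$ which end at the basepoint. It contains one word from each left coset. It is rational because, up to a finite set, it consists of all the reduced words having one of finitely many suffixes. Finally, the part of $h$ which cancels in $\tau h$ labels a reduced path in the finite tree $\Theta \cap \mathcal{S}(H)$.
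\end{proof}

\section{Blocks and HNN extensions}

From now on, $A = \{a,b,c\}$ and $F = F_A$. We define four substitutions on $\wt{A}^*$, commuting with inversion, and four integers $\varepsilon_i$:
$$\begin{array}{c|ccc|c}
i & a\p_i & b\p_i & c\p_i & \varepsilon_i\\ \hline
1 & a^2 & b^2 & c & 0\\
2 & a^2 & b^2 & ca & 0\\
3 & a & b & cabc & 1\\
4 & a & b & cab^2c & 0
\end{array}$$
Primes will always denote a second copy of a letter, word or subgroup. Let
$$S = \{s_1,\ldots,s_4,s'_1,\ldots,s'_4\}, \qquad X = A \cup A' \cup \{t,t'\} \cup S.$$

A \emph{block} is a word $ca^ib^jc$ with $i,j \in \ZZ$ and $i \geq j$, or the primed copy of such a word. For $w \in \wt{X}^*$, let $\psi(w)$ be the number of occurrences of blocks in $w$ minus the number of occurrences of inverses of blocks. An occurrence in $uv$ which lies neither in $u$ nor in $v$ must run from the last letter of $u$ in $\{c,c'\}^{\pm1}$ to the first such letter of $v$. Hence
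\begin{equation}\label{quasi}
|\psi(uv) - \psi(u) - \psi(v)| \leq 1 \quad \mbox{for all } u,v \in \wt{X}^*.
\end{equation}
We denote by $|w|_c$ the exponent sum of $c$ in $w$.

\begin{lemma}\label{invariance}
Let $w \in \wt{A}^*$ be a nonempty reduced word and let $1 \leq i \leq 4$. Then:
\begin{itemize}
\item[(i)] $\oo{w\p_i}$ is nonempty, and is obtained from $w\p_i$ by deleting some pairwise disjoint factors $aa\inv$;
\item[(ii)] $\psi(\oo{w\p_i}) = \psi(w) + \varepsilon_i|w|_c$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $w = w_0c^{e_1}w_1 \cdots c^{e_k}w_k$, where $e_j = \pm 1$ and the $w_j$ are words in $a^{\pm1},b^{\pm1}$.

If $i \neq 2$, then $w\p_i$ is reduced and (i) is clear. The substitution $\p_1$ replaces each $w_j$ by $w_j\p_1$, and one of these two words has the form $a^kb^l$ with $k \geq l$ exactly when the other does. The same holds for their inverses, and (ii) follows. The substitutions $\p_3$ and $\p_4$ keep each $w_j$ and the two letters adjacent to it. Since $cabc$ is a block and $cab^2c$ is not, (ii) holds for them too.

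Now let $i = 2$. Then $w\p_2 = v_0c^{e_1}v_1 \cdots c^{e_k}v_k$ with $v_j = a^{\alpha}(w_j\p_1)a^{-\beta}$. Here $\alpha = 1$ if $w_j$ is preceded by $c$, $\beta = 1$ if $w_j$ is followed by $c\inv$, and these exponents are $0$ otherwise. The word $w_j\p_1$ is a reduced product of squares of letters. So $v_j$ is reduced by deleting at most one factor $aa\inv$ at each end, and these factors are disjoint. If $e_j = -e_{j+1}$, then $\alpha = \beta$ and $w_j \neq 1$, whence $\oo{v_j} \neq 1$. Thus no letter $c^{\pm1}$ cancels and (i) holds.

If $e_j = e_{j+1} = 1$, then $v_j = a(w_j\p_1)$ represents an element of $\langle a \rangle\langle b\rangle$ exactly when $w_j$ does. For $w_j = a^kb^l$ we get $\oo{v_j} = a^{2k+1}b^{2l}$, and $2k+1 \geq 2l$ is equivalent to $k \geq l$. The case $e_j = e_{j+1} = -1$ follows by taking inverses. This proves (ii).
\end{proof}

Let $R$ be the right-angled Artin group
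$$R = \langle\, A, A', t, t' \mid [x,t] = [t,t'] = [t',x'] = 1 \ (x \in A) \,\rangle.$$
We define $G$ by adding to this presentation the generators $S$, a central generator $z$, and the relations
\begin{equation}\label{relations}
s_i\inv x s_i = (x\p_i)\,z^{\varepsilon_i|x|_c}, \qquad (s'_i)\inv x' s'_i = (x\p_i)'\,z^{\varepsilon_i|x|_c}
\end{equation}
for $x \in A$ and $1 \leq i \leq 4$. Note that $z$ occurs only in $s_3\inv cs_3 = cabcz$ and in its primed copy.

By Lemma \ref{invariance}(i), each $\p_i$ induces an injective endomorphism of $F$. Hence $wz^k \mapsto (w\p_i)z^{k+\varepsilon_i|w|_c}$ is an injective endomorphism of $N = F \times \langle z \rangle$, and $G$ is an HNN extension of $R \times \langle z \rangle$ with eight stable letters. In particular, $z$ has infinite order. The quotient $Q = G/\langle z\rangle$ is an HNN extension of $R$. We denote the evaluation maps by
$$\pi: (\wt{X} \cup \{z,z\inv\})^* \to G, \qquad \rho: \wt{X}^* \to Q.$$
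Exchanging primed and unprimed letters, and fixing $z$, defines an automorphism of $G$.

\begin{lemma}\label{short}
Let $n = 2^r$ with $r \geq 1$ and let $1 \leq M \leq n/2$. Put $U = ca^nb^n$ and $V = ca^{n-M}b^n$. For every $k \geq 0$, the elements $(Uz)^{2^k}$ and $V^{2^k}$ have length at most $2k+2r+4$ in $G$.
\end{lemma}

\begin{proof}
By (\ref{relations}), conjugation by $s_3$ squares $cabz$, and conjugation by $s_4$ squares $cab^2$. So $(cabz)^{2^k}$ and $(cab^2)^{2^k}$ have length at most $2k+4$.

Given $0 \leq l < 2^j$, write $l$ with $j$ binary digits and replace the digits $0$ and $1$ by $s_1$ and $s_2$. Conjugation by the resulting word acts by
$$a \mapsto a^{2^j}, \qquad b \mapsto b^{2^j}, \qquad c \mapsto ca^l.$$
For $j = r$ and $l = 0$, it takes $cabz$ to $Uz$. For $j = r-1$ and $l = n/2-M$, it takes $cab^2$ to $V$.
\end{proof}

\section{A one-counter combing}

We begin with a rational combing of $Q$, of the kind used for graphs of groups in \cite{BGSS,HHRS}. We give the details because we must keep track of $\psi$.

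Order the generators of $R$ so that $t$ comes first and $t'$ second. The shortlex normal forms of $R$ (see \cite{HM}) are then the reduced words having no factor of the form
$$xt^{\pm1} \quad (x \in \wt{A} \cup \{t'\}^{\pm1}) \qquad \mbox{or} \qquad xt^k(t')^{\pm1} \quad (x \in \wt{A'},\ k \in \ZZ).$$
They constitute a prefix-closed rational section $L_R$ with the following properties.
\begin{itemize}
\item[(R1)] If $u \in L_R$ does not end in $\wt{A}$ and $v \in \wt{A}^*$ is reduced, then $uv \in L_R$. The same holds for $A'$.
\item[(R2)] Suppose that $u,v \in L_R$ and $v = uy$ in $R$ for some letter $y$. After replacing $(u,v,y)$ by $(v,u,y\inv)$ if needed, we have $u = u_1u_2$ and $v = u_1yu_2$, where all the letters of $u_2$ commute with $y$.
\end{itemize}
Property (R1) is immediate. For (R2), a letter $t^{\pm1}$ is moved left past the longest suffix over $\wt{A} \cup \{t'\}^{\pm1}$, a letter $(t')^{\pm1}$ is moved left past the longest suffix in $(\wt{A'}\{t,t\inv\}^*)^*$, and any other letter stays at the end. There it either cancels or remains, and no forbidden factor is created.

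For $y \in \wt{S}$, we define a subgroup $H_y$ of $R$ and a rational left transversal $T_y \subseteq L_R$ of $H_y$ containing $1$. Let $T_0$ be the set of words of $L_R$ which do not end in $\wt{A}$. Let $T_i$ be given by Lemma \ref{transversal} for $F\p_i \leq F$, with a common constant $\kappa$ for $1 \leq i \leq 4$. In view of (R1), we may put
$$H_{s_i} = F, \quad T_{s_i} = T_0, \qquad H_{s_i\inv} = F\p_i, \quad T_{s_i\inv} = T_0T_i,$$
and likewise for primed letters. Then $y\inv H_yy = H_{y\inv}$ in $Q$. Let $L_Q$ consist of the words
\begin{equation}\label{nf}
u_1y_1u_2y_2 \cdots u_ky_ku \qquad (k \geq 0,\ y_j \in \wt{S},\ u_j \in T_{y_j},\ u \in L_R)
\end{equation}
such that $u_{j+1} \neq 1$ whenever $y_{j+1} = y_j\inv$. By the normal form theorem for HNN extensions \cite{LS,Ser}, $L_Q$ is a section for $Q$. It is clearly rational and prefix-closed. We define $\sigma: Q \to G$ by
$$w\rho\sigma = (w\pi)z^{\psi(w)} \qquad (w \in L_Q).$$

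\begin{lemma}\label{lipschitz}
There is a constant $K_0 \geq 1$ with the following property. If $w_1,w_2 \in L_Q$ and $y \in \wt{X}$ satisfy $w_2\rho = (w_1y)\rho$, then $w_1 \sim_{K_0} w_2$ in $Q$, and
$$(w_1\rho\sigma)\,y = (w_2\rho\sigma)z^k \quad \mbox{with } |k| \leq K_0.$$
\end{lemma}

\begin{proof}
The statement is unchanged if $(w_1,w_2,y)$ is replaced by $(w_2,w_1,y\inv)$.

Suppose first that $y \notin \wt{S}$. Only the last factor of (\ref{nf}) changes, so by (R2) we may assume that $w_1 = pv$ and $w_2 = pyv$, where the letters of $v$ commute with $y$ in $R$. Then $w_1 \sim_1 w_2$ and $(w_1y)\pi = w_2\pi$. Moreover, $|\psi(w_1) - \psi(w_2)| \leq 3$ by (\ref{quasi}).

Suppose now that $y \in \wt{S}$. We may assume that $y$ is unprimed and that $w_2$ has more stable letters than $w_1$. If $y = s_i$, then
$$w_1 = pv, \qquad w_2 = p\,s_i\,\oo{v\p_i}$$
for some word $p$ and some reduced $v \in \wt{A}^*$. If $y = s_i\inv$, then
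$$w_1 = p\,\oo{\tau(v\p_i)}, \qquad w_2 = p\,\tau s_i\inv v$$
for some word $p$, some $\tau \in T_i$ and some reduced $v \in \wt{A}^*$. In this second case, $w_1$ is obtained from $p\,\tau\,\oo{v\p_i}$ by deleting a factor $xx\inv$ with $|x| \leq \kappa$. These two words have the same image under $\pi$, they admit a $\kappa$-matching, and their values under $\psi$ differ by at most $2\kappa+3$.

So in both cases it is enough to compare two words $p_1v$ and $p_2\,\oo{v\p_i}$, where $p_2 = p_1s_i$ or $p_1 = p_2s_i\inv$. In $Q$, the words $p_1v^{[j]}$ and $p_2(v^{[j]}\p_i)$ represent adjacent elements for every $j$. Since the image of a letter under $\p_i$ has length at most $5$, Lemma \ref{invariance}(i) gives
$$p_1v \sim_6 p_2(v\p_i) \sim_1 p_2\,\oo{v\p_i}.$$
In $G$, the relations (\ref{relations}) yield
$$(p_1v)\pi\, z^{\psi(p_1v)}\, s_i = (p_2\,\oo{v\p_i})\pi\, z^{\psi(p_1v) + \varepsilon_i|v|_c}.$$
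We have $\psi(p_1) = \psi(p_2)$. By (\ref{quasi}) and Lemma \ref{invariance}(ii), the last exponent differs from $\psi(p_2\,\oo{v\p_i})$ by at most $2$.
\end{proof}

Every $g \in G$ can be written in a unique way as $(q\sigma)z^k$ with $q \in Q$ and $k \in \ZZ$. We call $k$ the \emph{height} of $g$. By Lemma \ref{lipschitz}, the heights of adjacent elements differ by at most $K_0$.

\begin{corollary}\label{height}
If $w \in \wt{A}^*$ is reduced and $k,l \in \ZZ$, then $|k - \psi(w)| \leq K_0\|t^lwz^k\|$.
\end{corollary}

\begin{proof}
Since $t^lw \in L_Q$, the element $t^lwz^k$ has height $k - \psi(w)$. The identity has height $0$.
\end{proof}

For $w = x_1 \cdots x_n \in L_Q$, with $x_j \in \wt{X}$, put
$$w^\sharp = x_1z^{e_1}x_2z^{e_2} \cdots x_nz^{e_n}, \qquad e_j = \psi(w^{[j]}) - \psi(w^{[j-1]}) \in \{-1,0,1\}.$$

\begin{theorem}\label{upper}
The language $L_G = \{ w^\sharp z^k \mid w \in L_Q,\ k \in \ZZ\}$ is an asynchronous combing of $G$ with a departure function. It is a deterministic one-counter language.
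\end{theorem}

\begin{proof}
Since $w^\sharp\pi = w\rho\sigma$, the language $L_G$ is a section.

Suppose that $w_1^\sharp z^{k_1}$ and $w_2^\sharp z^{k_2}$ represent adjacent elements. By Lemma \ref{lipschitz}, we have $|k_1 - k_2| \leq K_0$ and $w_1 \sim_{K_0} w_2$ in $Q$, and $\sigma$ multiplies distances by at most $K_0+1$. Since $L_Q$ is prefix-closed, the vertices of $w^\sharp$ are the images under $\sigma$ of the vertices of $w$, with at most one further vertex between consecutive ones. Hence the matching between $w_1$ and $w_2$ lifts to a matching between $w_1^\sharp$ and $w_2^\sharp$ with a uniform constant. As $z$ is central and $|k_1-k_2| \leq K_0$, it extends over the final powers of $z$. So $L_G$ is an asynchronous combing.

Let $v$ be a factor of a word of $L_G$ with $\|v\pi\| \leq n$. Erasing the letters $z^{\pm1}$ leaves a factor of a word of $L_Q$, whose length is bounded in terms of $n$ by Lemma \ref{unique}. Hence $v = v_1z^j$ with $|v_1|$ bounded. Then $\|z^j\|$ is bounded, and so is $|j|$. Thus $L_G$ has a departure function.

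It remains to describe a machine accepting $L_G$. Its finite control runs a deterministic automaton for $L_Q$ on the letters other than $z^{\pm1}$. It also records whether these letters, starting from the latest one in $\{c,c'\}^{\pm1}$, form a word $ca^ib^j$ or $c\inv b^{-j}a^{-i}$, or a primed copy. As long as they do, the counter holds $|i-j|$ and the control holds the sign of $i-j$. So the machine knows $e_n$ on reading $x_n$, and it requires $z^{e_n}$ to follow. It resets the counter after each letter of $\{c,c'\}^{\pm1}$, by moves which read no input. A letter $z^{\pm1}$ which was not required starts the final power of $z$, which is checked by the finite control.
\end{proof}

\section{Free states}

In this section and the next, we assume that $G$ has a rational asynchronous combing $L$ over $X \cup \{z\}$, and we work towards a contradiction. Let $K \geq 1$ be an integer satisfying (\ref{comb}), and let $\A$ be a trim deterministic automaton recognizing $L$, with $\nu$ states. Exchanging primed and unprimed letters gives an automaton $\A'$, which recognizes another combing with the same constant $K$. All further constants are chosen to work for both $\A$ and $\A'$.

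Consider the groups
$$E = \langle N,s_1,\ldots,s_4\rangle, \qquad Z = \langle t,z\rangle, \qquad C = F \times Z, \qquad P = \langle t,t',z\rangle \cong \ZZ^3.$$
The presentation of $G$ exhibits it as the amalgam
$$G = E \ast_N C \ast_Z P \ast_{Z'} C' \ast_{N'} E'.$$
The vertices and edges of the Bass--Serre tree \cite{Ser} are the left cosets of the five factors and of the four amalgamated subgroups. The cosets containing a given $g \in G$ form a segment $\Sigma_g$ of this tree. Every generator lies in some factor, so $\Sigma_g$ meets $\Sigma_h$ whenever $d(g,h) = 1$.

Let $H$ be $C$ or $P$. If $g \notin H$, then $\Sigma_g$ lies in a single component of the tree with the vertex $H$ removed. The edge joining $H$ to this component will be called the \emph{$H$-gate} of $g$. Thus a $C$-gate is a coset of $N$ or $Z$ in $C$, and a $P$-gate is a coset of $Z$ or $Z'$ in $P$. The $P$-gate of an element of $C \setminus Z$ is $Z$.

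\begin{lemma}\label{gates}
Let $H \in \{C,P\}$ and let $g \in G \setminus H$ have $H$-gate $\Gamma$.
\begin{itemize}
\item[(i)] For every $h \in H$, the $H$-gate of $hg$ is $h\Gamma$.
\item[(ii)] Along a path of the Cayley graph starting at $g$, all the vertices have $H$-gate $\Gamma$ until $H$ is reached. The first vertex in $H$, if there is one, belongs to $\Gamma$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) holds because $h$ fixes the vertex $H$. For (ii), the segments of consecutive vertices meet, so they stay in the same component as long as they avoid $H$. The first segment $\Sigma_h$ containing the vertex $H$ also meets that component. Hence it contains the edge $\Gamma$, that is, $h \in \Gamma$.
\end{proof}

We call a state \emph{free} if it is reached from the initial state by two words $u_1,u_2$ such that
$$(u_1\pi)\inv(u_2\pi) \in Z \setminus \langle z \rangle.$$
Since $Z$ is central in $C$, a path which starts at a free state and whose label represents an element of $C$ ends at a free state.

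\begin{lemma}\label{entry}
Let $h \in C \setminus Z$. In $\A$ or in $\A'$, there is a path from a free state to a terminal state whose label $v$ satisfies $v\pi \in Zh$ and has all its vertices of length at most $52\nu K^2\|h\|$.
\end{lemma}

\begin{proof}
Let $D = 2K\|h\|$ and $I = \{0,3D,6D,\ldots,6\nu D\}$, a set with $2\nu+1$ elements. Fix $(i,j) \in I^2$ and put $g = t^i(t')^j$. Let $w_1,w_2 \in L$ represent $gh$ and $gh'$, respectively. By (\ref{comb}), there is a $D$-matching between them.

Let $u_1$ and $u_2$ be the longest prefixes of $w_1$ and $w_2$ which represent elements of $P$. By Lemma \ref{gates}, we have $u_1\pi \in gZ$ and all later vertices of $w_1$ have $P$-gate $gZ$. Similarly, $u_2\pi \in gZ'$ and all later vertices of $w_2$ have $P$-gate $gZ'$.

Let $(k_1,k_2)$ be the first pair of the matching with $k_1 \geq |u_1|$ and $k_2 \geq |u_2|$. Then $k_1 = |u_1|$ or $k_2 = |u_2|$. Passing from $\A$ to $\A'$ exchanges the two alternatives, as well as $i$ and $j$. So we may assume that $k_1 = |u_1|$ for at least half of the pairs $(i,j)$, and we call these pairs \emph{good}.

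If $(i,j)$ is good, then $u_1\pi \in P$ is within distance $D$ of a vertex which lies in $gZ'$ or has $P$-gate $gZ'$. By Lemma \ref{gates}(ii), we get $d(u_1\pi,gZ') \leq D$. The exponent sum of $t$ defines a homomorphism $G \to \ZZ$, which equals $i$ on $gZ'$. Hence the exponent of $t$ in $u_1\pi$ is within $D$ of $i$.

There are more than $\nu(2\nu+1)$ good pairs, so $\nu+1$ of them share the same $j$. The corresponding words $u_1$ represent elements of the same coset $(t')^jZ$, with pairwise distinct exponents of $t$. Two of them lead to the same state, which is therefore free.

Take one of these two pairs and write $w_1 = u_1v$. Then $v\pi = (u_1\pi)\inv gh \in Zh$. Moreover, $\|gh\| \leq 12\nu D + \|h\| \leq 25\nu K\|h\|$. By (\ref{comb}), the vertices of $w_1$ have length at most $26\nu K^2\|h\|$, and the bound for the vertices of $v$ follows.
\end{proof}

The next lemma shows that no shortcuts are taken after a free state.

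\begin{lemma}\label{excursion}
There is a constant $B$ with the following property. Let
$$p \xrightarrow{v} q \xrightarrow{w} r$$
be a path in $\A$ with $p$ free, $r$ terminal and $v\pi,w\pi \in C$. Suppose that no vertex of $v$ other than the first and the last lies in $C$. Then either $v\pi \in Z$ or every vertex of $v$ is within distance $B$ of $C$.
\end{lemma}

\begin{proof}
There are finitely many pairs $(p,q)$. So we may fix $p$, $q$ and $w$, together with words $u_1,u_2$ showing that $p$ is free, and look for a bound independent of $v$. Write $g = u_1\pi$ and $u_2\pi = gf$, where $f \in Z \setminus \langle z\rangle$.

We may assume that $|v| \geq 2$. By Lemma \ref{gates}(ii), the interior vertices of $v$ have a common $C$-gate, which contains $1$ and $v\pi$. If this gate is $Z$, then $v\pi \in Z$. So we assume that it is $N$.

The words $u_1vw$ and $u_2vw$ belong to $L$. Since $f$ commutes with $(vw)\pi \in C$, they represent elements at distance $\|f\|$, and so they admit a $K\|f\|$-matching. Let $x$ be an interior vertex of $v$. Then $gfx$ is a vertex of $u_2vw$, so it is within $K\|f\|$ of a vertex of $u_1vw$. Hence there is a vertex $y$ of $v$ with
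$$d(fx,y) \leq K\|f\| + |u_1| + |w|.$$
Now the $C$-gate of $fx$ is $fN \neq N$, whereas $y$ lies in $C$ or has $C$-gate $N$. By Lemma \ref{gates}(ii), a geodesic from $fx$ to $y$ meets $C$. Therefore $d(x,C) = d(fx,C) \leq K\|f\| + |u_1| + |w|$.
\end{proof}

\section{Slopes}

We now extract from $\A$ an automaton which reads words over $A$ and records the exponent of $z$. Choose $\lambda$ so that the $F$-component of each $g \in C$ with $\|g\| \leq 2B+1$ is a reduced word of length at most $\lambda$. This is possible because balls in $G$ are finite.

The states of $\B$ are the pairs $(q,x)$, where $q$ is a state of $\A$ and $x \in G$ satisfies $\|x\| \leq B+\lambda$. Let $m$ be their number. For $y \in A$ and $k \in \ZZ$, there is an edge from $(q_1,x_1)$ to $(q_2,x_2)$ with \emph{label} $y$ and \emph{weight} $k$ whenever $\A$ has a possibly trivial path from $q_1$ to $q_2$ whose label represents an element of
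$$x_1\inv\, yz^k\langle t \rangle\, x_2.$$
There may be infinitely many edges, which will not matter. The weight of a path is the sum of the weights of its edges. Since $Z$ is central in $C$, a path from $(q_1,x_1)$ to $(q_2,x_2)$ with label $w$ and weight $k$ yields a path of $\A$ from $q_1$ to $q_2$ representing an element of $x_1\inv wz^k\langle t\rangle x_2$. The same construction applied to $\A'$ gives an automaton $\B'$, also with $m$ states.

\begin{lemma}\label{lift}
There is a constant $K_1$ with the following property. Let $w \in A^*$ be nonempty and let $h \in w\langle z\rangle$. Then $\B$ or $\B'$ has a path labelled $w$ in which every subpath, say with label $u$ and weight $k$, satisfies
$$|k - \psi(u)| \leq K_1\|h\|.$$
\end{lemma}

\begin{proof}
Take the path given by Lemma \ref{entry}, say in $\A$, with label $v$. Cut it at all the vertices of $v$ which lie in $C$. The states at the cuts are free, so Lemma \ref{excursion} applies to each piece. We discard the interior vertices of the pieces which represent elements of $Z$, and for each remaining vertex we choose a nearest element of $C$. This gives prefixes $1 = v_0,v_1,\ldots,v_n = v$ of increasing lengths and elements $1 = g_0,g_1,\ldots,g_n = v\pi$ of $C$ such that $d(v_i\pi,g_i) \leq B$ and
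$$g_{i-1}\inv g_i \in Z \quad \mbox{or} \quad \|g_{i-1}\inv g_i\| \leq 2B+1.$$
Let $f_i$ be the $F$-component of $g_i$, as a reduced word. Then $f_0 = 1$ and $f_n = w$, and consecutive $f_i$ are at distance at most $\lambda$ in $F$.

For $0 \leq j \leq |w|$, let $i(j)$ be the least $i$ such that $w^{[j]}$ is a prefix of $f_i$. This is a nondecreasing function of $j$, with $i(0) = 0$. For $j > 0$, the geodesic from $f_{i(j)-1}$ to $f_{i(j)}$ in $F$ passes through $w^{[j]}$. So $f_{i(j)}$ is always within $\lambda$ of $w^{[j]}$, and we can write
$$v_{i(j)}\pi = t^{l_j}w^{[j]}z^{k_j}x_j \qquad \mbox{with } \|x_j\| \leq B+\lambda.$$
Let $q_j$ be the state reached after reading $v_{i(j)}$. The pairs $(q_j,x_j)$ are the successive states of a path of $\B$ labelled $w$, whose $j$th edge has weight $k_j - k_{j-1}$. By Corollary \ref{height} and Lemma \ref{entry},
$$|k_j - \psi(w^{[j]})| \leq K_0\,(52\nu K^2\|h\| + B + \lambda).$$
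Since $\|h\| \geq 1$, the claim now follows from (\ref{quasi}).
\end{proof}

The following argument with commuting loops is familiar from the study of central subgroups of biautomatic groups, see \cite{Mos}.

\begin{lemma}\label{slope}
Let $w \in A^*$ be nonempty. Suppose that two closed paths at the same state of $\B$ have labels $w^i,w^j$, with $i,j \geq 1$, and weights $k,l$. Then $k/i = l/j$.
\end{lemma}

\begin{proof}
Let $(q,x)$ be the state. There are closed paths at $q$ in $\A$ whose labels $u,v$ satisfy
$$u\pi \in x\inv w^iz^k\langle t\rangle x, \qquad v\pi \in x\inv w^jz^l\langle t\rangle x.$$
These elements are nontrivial and commute. Hence $u$ and $v$ are nonempty, and $uv = vu$ by Lemma \ref{unique}. It follows that $u^{|v|} = v^{|u|}$. Comparing exponents of $w$ and of $z$, we get $i|v| = j|u|$ and $k|v| = l|u|$.
\end{proof}

When such closed paths exist, we call $k/i$ the \emph{$w$-slope} of the state. We shall use two simple facts.
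\begin{itemize}
\item[(W1)] The $w$-slope of a state is realized by a closed path labelled $w^i$ with $1 \leq i \leq m$. Indeed, a shortest one repeats no state between consecutive copies of $w$, except at its ends.
\item[(W2)] On a closed path labelled $w^i$, all the states occurring between consecutive copies of $w$ have the same $w$-slope, because any of them can be taken as the starting point.
\end{itemize}

\begin{theorem}\label{lower}
The group $G$ has no rational asynchronous combing over $X \cup \{z\}$.
\end{theorem}

\begin{proof}
Suppose that it has one, and keep the above notation. Let $M = (m+1)!$, choose $n = 2^r \geq 2M$, and put
$$U = ca^nb^n, \qquad V = ca^{n-M}b^n.$$
Note that $\psi(U^i) = i-1$ and $\psi(V^i) = 0$ for $i \geq 1$.

Since $n - M \geq m$, a path labelled $V$ in $\B$ or $\B'$ contains a closed subpath labelled $a^e$ with $1 \leq e \leq m$. The integer $M/e$ is divisible by $m+1$. Inserting $M/e$ further copies of this subpath, we obtain:
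\begin{itemize}
\item[(W3)] Every path labelled $V$ can be replaced by a path labelled $U$ with the same endpoints and the same weight modulo $m+1$.
\end{itemize}

For $k \geq 1$, consider
$$w = \big(U^{2^k}V^{2^k}\big)^m, \qquad h = \big((Uz)^{2^k}V^{2^k}\big)^m \in w\langle z\rangle, \qquad \Delta = K_1\|h\|+1.$$
By Lemma \ref{short}, $\Delta$ is bounded by a linear function of $k$. So we can fix $k$ with $2^k \geq m(m\Delta+2)$. Take the path labelled $w$ given by Lemma \ref{lift}. By symmetry, we may assume that it lies in $\B$. Two of the $m+1$ states at the ends of the $m$ factors $U^{2^k}V^{2^k}$ coincide. Hence the path has a closed subpath $\gamma$ labelled by a positive power of $U^{2^k}V^{2^k}$.

Along the first factor $U^{2^k}$ of $\gamma$, there are $2^k+1$ positions at the ends of copies of $U$. Some state $p$ occurs in at least $(2^k+1)/m$ of them. This gives a closed subpath at $p$ labelled $U^i$ with $i > m\Delta$. By Lemma \ref{lift}, its weight is within $\Delta$ of $i$. So the $U$-slope of $p$ differs from $1$ by less than $1/m$. By (W1), this slope is a fraction with denominator at most $m$, and therefore it equals $1$.

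The same argument, applied to the first factor $V^{2^k}$ of $\gamma$, gives a state $q$ at the end of a copy of $V$ whose $V$-slope is $0$.

Now apply (W3) to every copy of $V$ in $\gamma$. The result is a closed path labelled by a power of $U$, in which both $p$ and $q$ occur between consecutive copies of $U$. By (W2), the $U$-slope of $q$ is $1$.

On the other hand, (W1) provides a closed path at $q$ with label $V^j$ and weight $0$, where $1 \leq j \leq m$. By (W3), there is a closed path at $q$ with label $U^j$ and weight divisible by $m+1$. Since the $U$-slope of $q$ is $1$, this weight is $j$. This contradicts $1 \leq j \leq m$.
\end{proof}

\section{The hierarchy of combable groups}

Putting the two halves together, we reach our main result.

\begin{theorem}\label{main}
There exists a finitely presented group which is not asynchronously automatic, and which has an asynchronous combing with a departure function that is a deterministic one-counter language.
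\end{theorem}

\begin{proof}
The group $G$ of Section 3 has such a combing by Theorem \ref{upper}. It is not asynchronously automatic by Proposition \ref{async} and Theorem \ref{lower}.
\end{proof}

\begin{corollary}
We have $\mathcal{C}_{\rm Rat} \subsetneq \mathcal{C}_{\rm CF} \subsetneq \mathcal{C}_{\rm Ind}$.
\end{corollary}

\begin{proof}
The first inclusion is strict by Theorem \ref{main}. The second is strict by the results of Bridson and Gilman \cite{BG} recalled in the introduction, applied to the integral Heisenberg group.
\end{proof}

Finally, we note that the difference between the first two classes is not detected by large-scale geometry.

\begin{corollary}
The groups $Q$ and $Q \times \ZZ$ are asynchronously automatic. The central extension $G$ of $Q$ is bi-Lipschitz equivalent to $Q \times \ZZ$, but is not asynchronously automatic.
\end{corollary}

\begin{proof}
By Lemma \ref{lipschitz}, $L_Q$ is a rational asynchronous combing of $Q$. Appending the powers of a generator of $\ZZ$, we get one for $Q \times \ZZ$. By the same lemma, the bijection $(q,k) \mapsto (q\sigma)z^k$ from $Q \times \ZZ$ to $G$ is Lipschitz, and so is its inverse. The last assertion was proved in Theorem \ref{main}.
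\end{proof}

\begin{thebibliography}{99}

\bibitem{BGSS} G. Baumslag, S. M. Gersten, M. Shapiro and H. Short, Automatic groups and amalgams, \emph{J. Pure Appl. Algebra} 76 (1991), 229--316.

\bibitem{Bra} N. Brady, \emph{The geometry of asynchronous automatic structures on groups}, PhD thesis, University of California, Berkeley, 1993.

\bibitem{Bri} M. R. Bridson, Combings of groups and the grammar of reparameterization, \emph{Comment. Math. Helv.} 78 (2003), 752--771.

\bibitem{BG} M. R. Bridson and R. H. Gilman, Formal language theory and the geometry of 3-manifolds, \emph{Comment. Math. Helv.} 71 (1996), 525--555.

\bibitem{Bro} R. Brooks, Some remarks on bounded cohomology, in: \emph{Riemann Surfaces and Related Topics}, Ann. of Math. Stud. 97, Princeton University Press, 1981, 53--63.

\bibitem{ECH} D. B. A. Epstein, J. W. Cannon, D. F. Holt, S. V. F. Levy, M. S. Paterson and W. P. Thurston, \emph{Word Processing in Groups}, Jones and Bartlett, 1992.

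\bibitem{Ger} S. M. Gersten, Bounded cocycles and combings of groups, \emph{Internat. J. Algebra Comput.} 2 (1992), 307--326.

\bibitem{GS} S. M. Gersten and H. B. Short, Rational subgroups of biautomatic groups, \emph{Ann. of Math.} 134 (1991), 125--158.

\bibitem{GHR} R. H. Gilman, D. F. Holt and S. Rees, Combing nilpotent and polycyclic groups, \emph{Internat. J. Algebra Comput.} 9 (1999), 135--155.

\bibitem{HHRS} S. Hermiller, D. F. Holt, S. Rees and T. Susse, Automaticity for graphs of groups, arXiv:1905.05943.

\bibitem{HM} S. Hermiller and J. Meier, Algorithms and geometry for graph products of groups, \emph{J. Algebra} 171 (1995), 230--257.

\bibitem{KM} I. Kapovich and A. Myasnikov, Stallings foldings and subgroups of free groups, \emph{J. Algebra} 248 (2002), 608--668.

\bibitem{LS} R. C. Lyndon and P. E. Schupp, \emph{Combinatorial Group Theory}, Springer, 1977.

\bibitem{Mos} L. Mosher, Central quotients of biautomatic groups, \emph{Comment. Math. Helv.} 72 (1997), 16--29.

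\bibitem{NR} W. D. Neumann and L. Reeves, Regular cocycles and biautomatic structures, \emph{Internat. J. Algebra Comput.} 6 (1996), 313--324.

\bibitem{Ree} S. Rees, Hairdressing in groups: a survey of combings and formal languages, \emph{Geom. Topol. Monogr.} 1 (1998), 493--509.

\bibitem{Rol} P. Rolli, Quasi-morphisms on free groups, arXiv:0911.4234.

\bibitem{Ser} J.-P. Serre, \emph{Trees}, Springer, 1980.

\bibitem{Sta} J. R. Stallings, Topology of finite graphs, \emph{Invent. Math.} 71 (1983), 551--565.

\bibitem{Tho} \emph{Thompson's group $F$ is not automatic}, preprint, arXiv:2612.37669, 2026.

\end{thebibliography}

\end{document}
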